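\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{algorithm}{\underline{Algorithm}}[section]
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\B}{\mv{B}}
\newcommand{\Z}{\mv{Z}}
\newcommand{\uu}{\mv{u}}
\newcommand{\pp}{\mv{p}}

\begin{document}

\title{Closed-Form Beamforming and Globally Optimal Source Powers for the
Two-Way Multi-Antenna Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers the two-way relay channel (TWRC) with analogue network
coding (ANC), in which two single-antenna sources communicate through a
linear multi-antenna relay. For fixed source powers, Zhang, Liang, Chai,
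and Cui reduced the design of the relay to four complex unknowns, and Thron
and Aziz later reduced it to two real ones. In both cases the unknowns are
found by numerical optimization. We give the optimal relay matrices in
\emph{closed form}. One formula, built from arithmetic operations and
square roots, maps $[0,1]$ bijectively onto the Pareto boundary of the rate
region. We then solve the joint design of the relay matrix and the source
powers, which defines the \emph{capacity region}. Although this problem is
non-convex, two explicit first-order conditions are shown to be necessary
and sufficient for global optimality, and the optimal design is unique up
to a common phase. Thus a closed-form test decides whether both sources
should use full power. If the test fails, exactly one source backs off, and
its power is the unique root of a scalar equation.
\end{abstract}

\begin{IEEEkeywords}
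Analogue network coding, beamforming, hidden convexity, power control,
two-way relay channel.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{N}{etwork} coding allows a wireless relay to serve two
opposite flows with one transmission. In the \emph{two-way relay channel}
(TWRC) with \emph{analogue network coding} (ANC) \cite{ANC}, \cite{Rankov},
the sources S1 and S2 transmit together, the relay R broadcasts a linear
function of what it hears, and each source subtracts the echo of its own
signal. The two flows then do not interfere, but they remain coupled in two
ways. They share one relay matrix, and each source signal consumes relay
power that the other flow could have used. For the second reason, a source
may have to transmit below its power limit.

Zhang, Liang, Chai, and Cui \cite{ZLCC} studied the capacity region of this
scheme for single-antenna sources and an $M$-antenna relay. They proved
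that an optimal relay matrix is determined by a complex $2\times2$ matrix.
For fixed source powers, they computed each boundary point from a sequence
of semidefinite programs (SDPs), which they showed to have rank-one
solutions. The capacity region was then obtained as a union over all source
powers.

Subsequent work has simplified the problem with fixed source powers. A
second-order cone formulation was given in \cite{ChenWong}. Thron and Aziz
proved that the $2\times2$ matrix can be taken real \cite{TA1}, and reduced
relay power minimization to a comparison of six candidates \cite{TA2}. The
four candidates with one active signal-to-noise ratio (SNR) constraint are
explicit. The two with both constraints active require a numerical
minimization in two real variables. For the sum-rate, \cite{POTDC}
developed an iterative SDP method and a generalized-eigenvector method that
searches over two parameters, or over one in an approximate version. Closed
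forms are known in a different model, where the relay antennas are
distributed and the relay matrix is diagonal \cite{Zeng}. Joint designs of
source powers and relay matrices have been treated by iterative algorithms
in related models \cite{Zheng}, \cite{Sheng}. For the model of \cite{ZLCC},
we know of neither an explicit description of the boundary nor a criterion
for global optimality of the source powers. This paper provides both.

\begin{itemize}
\item For fixed source powers, we give all Pareto-optimal relay matrices by
an explicit formula in one parameter $\tau\in[0,1]$
(Theorem~\ref{thm:closed}). The parameter only labels the boundary point:
every value is optimal, and different values give different points. No
unknown is left to optimize, against four complex unknowns in \cite{ZLCC}
and two real ones in \cite{TA2}.

\item For the capacity region, we prove that a design is globally optimal
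if and only if it satisfies two explicit first-order conditions
(Theorem~\ref{thm:joint}). The main step is to construct, at every
stationary point, a strictly convex lower bound that touches the non-convex
relay power function. The union over source powers is thereby replaced by a
sign test and at most one bisection on a source power.
\end{itemize}

Some of our tools are familiar. The homogeneous form of the SNRs appears in
\cite{POTDC}, and real channel coordinates appear in \cite{TA1},
\cite{TA2}. The parameter $\tau$ divides the relay power between two
Lagrange multipliers, as in uplink--downlink duality \cite{SB}. Describing
a Pareto boundary by a few real parameters is well established for
multi-antenna interference channels \cite{JLD}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states
the two theorems and the resulting algorithm. Section~\ref{sec:perf} draws
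consequences, Section~\ref{sec:num} gives two exact examples, and
Section~\ref{sec:concl} lists open questions. The main proofs are in the
appendices.

{\it Notation}: Vectors and matrices are in bold face. The superscripts
$T$, $*$, and $H$ denote transpose, conjugate, and conjugate transpose. We
write $\langle\mv{X},\mv{Y}\rangle=\mathtt{tr}(\mv{X}^H\mv{Y})$, and
$\|\cdot\|$ is the Euclidean or Frobenius norm. Throughout the paper,
$i\in\{1,2\}$ and $k=3-i$.

\section{System Model}\label{sec:model}

We use the model of \cite{ZLCC}. Source S$i$ transmits with power
$p_i\le P_i$. Its uplink channel is $\mv{h}_i\in\mathbb{C}^M$, $M\ge2$, and
its downlink channel is $\mv{h}_i^T$. All noises are white and Gaussian
with unit variance. If R applies $\mv{A}\in\mathbb{C}^{M\times M}$, the SNR
at S$i$ and the relay power are
\begin{equation}\label{eq:model}
\gamma_i=\frac{p_k|\mv{h}_i^T\mv{A}\mv{h}_k|^2}{\|\mv{A}^T\mv{h}_i\|^2+1},
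\qquad
p_R=\|\mv{A}\|^2+p_1\|\mv{A}\mv{h}_1\|^2+p_2\|\mv{A}\mv{h}_2\|^2 .
\end{equation}
The region $\mathcal{R}(p_1,p_2,P_R)$ consists of the nonnegative
rate-pairs with $r_{21}\le\frac12\log_2(1+\gamma_1)$ and
$r_{12}\le\frac12\log_2(1+\gamma_2)$ for some $\mv{A}$ with $p_R\le P_R$.
As in \cite{ZLCC}, the capacity region of the ANC-based TWRC is
\begin{equation}\label{eq:C}
\mathcal{C}(P_1,P_2,P_R)=\bigcup_{p_1\le P_1,\ p_2\le P_2}
\mathcal{R}(p_1,p_2,P_R),
\end{equation}
without time sharing. A point of a region is \emph{Pareto optimal} if no
other point of the region is at least as large in both coordinates. We
identify a rate-pair with its SNR-pair, and call a pair \emph{achievable}
if some design meets or exceeds it.

Let $\theta_i=\|\mv{h}_i\|^2>0$ and
$\rho=|\mv{h}_1^H\mv{h}_2|^2/(\theta_1\theta_2)$. We assume $0<\rho<1$.
Orthogonal and parallel channels are already reduced to scalar gains in
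\cite[Lemmas 3.1 and 3.2]{ZLCC}. We also take all powers positive, since a
silent source leaves a one-way relay channel.

Rotating the phase of $\mv{h}_2$ does not affect \eqref{eq:model}, so let
$\mv{h}_1^H\mv{h}_2>0$. Gram--Schmidt then gives
$\mv{U}\in\mathbb{C}^{M\times2}$ with orthonormal columns such that
\[
\mv{h}_i=\sqrt{\theta_i}\,\mv{U}\uu_i,\qquad
\uu_1=[1,0]^T,\qquad \uu_2=[\sqrt\rho,\sqrt{1-\rho}]^T .
\]
By \cite[Theorem 3.1]{ZLCC}, a Pareto-optimal matrix has the form
$\mv{A}=\mv{U}^*\B\mv{U}^H$ with $\B\in\mathbb{C}^{2\times2}$. Indeed,
replacing $\mv{A}$ by $\mv{U}^*\mv{U}^T\mv{A}\mv{U}\mv{U}^H$ preserves the
signals, does not increase the noises, and strictly reduces $p_R$ unless
$\mv{A}$ is unchanged. Scaling a matrix up increases every positive SNR.
The same scaling shows that $p_R=P_R$ at a Pareto-optimal point.

Put $q_i=\theta_ip_i$ and $\nu_i=1/\theta_i$, and define
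\[
a_i(\B)=\uu_i^T\B\uu_k,\qquad N_i(\B)=\|\B^T\uu_i\|^2,\qquad
T_i(\B)=\|\B\uu_i\|^2 .
\]
Then $\gamma_i=q_k|a_i|^2/(N_i+\nu_i)$ and
$p_R(\B)=\|\B\|^2+q_1T_1+q_2T_2$. After a matrix $\B\ne\mv{0}$ is scaled to
the relay power $P_R$, its SNRs are
\begin{equation}\label{eq:Gamma}
\Gamma_i(\B)=\frac{q_k|a_i(\B)|^2}{D_i(\B)},\qquad
D_i(\B)=N_i(\B)+\frac{\nu_i}{P_R}\,p_R(\B).
\end{equation}
Each $D_i$ is a positive definite quadratic form. For real matrices, its
bilinear form is
$D_i(\mv{X},\mv{Y})=\frac14[D_i(\mv{X}+\mv{Y})-D_i(\mv{X}-\mv{Y})]$.

\section{Capacity Region Characterization}\label{sec:main}

We first describe $\mathcal{R}(p_1,p_2,P_R)$ explicitly. We then determine
which of its boundary points remain optimal in the union \eqref{eq:C}.

\subsection{Optimal Relay Beamforming in Closed Form}

Fix $\pp=(p_1,p_2)$. For $\tau\in[0,1]$, let
\begin{gather}
\mu_1=\tau\theta_1P_R,\qquad \mu_2=(1-\tau)\theta_2P_R,\qquad
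\Delta_i=1+q_i+\mu_i,\label{eq:mu}\\
\alpha_i=1+q_k+\mu_i-\rho\Big(\frac{q_1q_2}{\Delta_i}
+\frac{\mu_1\mu_2}{\Delta_k}\Big),\qquad
\beta_i=\rho q_k\mu_i\Big(\frac1{\Delta_1}+\frac1{\Delta_2}\Big).
\label{eq:alpha}
\end{gather}
For real $x_1,x_2$, define
\begin{equation}\label{eq:Z}
\Z(x_1,x_2)=x_1\uu_1\uu_2^T+x_2\uu_2\uu_1^T
-\sqrt\rho\,\big(e_1\uu_1\uu_1^T+e_2\uu_2\uu_2^T\big),\qquad
e_i=\frac{q_ix_i+\mu_ix_k}{\Delta_i}.
\end{equation}
Let $\Z_1=\Z(\alpha_2,\beta_2)$ and $\Z_2=\Z(\beta_1,\alpha_1)$, and put
\begin{gather}
m_1=\mu_1D_1(\Z_2),\qquad m_2=\mu_2D_2(\Z_1),\qquad
m_0=\mu_1D_1(\Z_1,\Z_2)-\mu_2D_2(\Z_1,\Z_2),\nonumber\\
\sigma=\sqrt{m_0^2+4m_1m_2},\qquad w_1=2m_1+\sigma+m_0,\qquad
w_2=2m_2+\sigma-m_0 .\label{eq:w}
\end{gather}
Finally, let
\begin{equation}\label{eq:B}
\B(\tau)=\sqrt{\frac{P_R}{p_R(w_1\Z_1+w_2\Z_2)}}\;(w_1\Z_1+w_2\Z_2),
\qquad \gamma_i(\tau)=\Gamma_i(\B(\tau)).
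\end{equation}
We write $\mv{\gamma}=(\gamma_1,\gamma_2)$, and add the argument $\pp$ when
the source powers vary.

\begin{theorem}\label{thm:closed}
The map $\tau\mapsto\mv{\gamma}(\tau)$ is a continuous bijection from
$[0,1]$ onto the Pareto-optimal points of $\mathcal{R}(p_1,p_2,P_R)$. Both
SNRs are positive, $\gamma_1$ is strictly increasing, and $\gamma_2$ is
strictly decreasing. Up to a scalar of modulus one,
$\mv{A}=\mv{U}^*\B(\tau)\mv{U}^H$ is the only relay matrix that achieves
$\mv{\gamma}(\tau)$. Moreover,
\[
\mathcal{R}(p_1,p_2,P_R)=\bigcup_{0\le\tau\le1}
\big[0,\tfrac12\log_2(1+\gamma_1(\tau))\big]\times
\big[0,\tfrac12\log_2(1+\gamma_2(\tau))\big].
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:closed}.
\end{IEEEproof}

\begin{remark}
The methods of \cite{ZLCC}, \cite{ChenWong}, \cite{TA2} prescribe the SNRs
and solve for the matrix. Here the multipliers are prescribed and the SNRs
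are an output. The optimality conditions then split into a linear Sylvester
equation, solved by \eqref{eq:Z}, and one quadratic equation, solved by
\eqref{eq:w}. In particular, maximizing a weighted sum-rate over
$\mathcal{R}$ is exactly the maximization of an explicit function on
$[0,1]$.
\end{remark}

\subsection{Optimal Source Powers}

With $\B=\B(\pp,\tau)$, define
\begin{equation}\label{eq:omega}
\omega_i(\pp,\tau)=\mu_k\big(N_k(\B)+\nu_k\big)-q_iT_i(\B).
\end{equation}
The second term is the relay power spent on the signal of S$i$. The first
term measures the value of that signal to its receiver. Since
$\mu_1\nu_1+\mu_2\nu_2=P_R=p_R(\B)$,
\begin{equation}\label{eq:sum}
\omega_1+\omega_2=\|\B\|^2+\mu_1N_1+\mu_2N_2>0 .
\end{equation}

For an \emph{SNR profile} $\mv{g}=(g_1,g_2)$ with positive entries, let
$V(\pp)$ be the largest $v$ such that $v\mv{g}$ is achievable with source
powers $\pp$. By Theorem~\ref{thm:closed},
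\begin{equation}\label{eq:V}
V(\pp)=\max_{0\le\tau\le1}\ \min_i\ \gamma_i(\pp,\tau)/g_i ,
\end{equation}
and the maximizer $\tau(\pp)$ is unique. It is the zero of the increasing
function $\gamma_1/g_1-\gamma_2/g_2$ if there is one. Otherwise it is $1$
if this function is negative, and $0$ if it is positive. In every case,
\begin{equation}\label{eq:active}
\gamma_i(\pp,\tau(\pp))=V(\pp)g_i\quad\text{whenever }\mu_i>0 .
\end{equation}

\begin{lemma}\label{lem:grad}
The function $V$ is differentiable on $(0,\infty)^2$, and
\[
p_i\frac{\partial V}{\partial p_i}
=\frac{V\,\omega_i}{P_R+\mu_1N_1+\mu_2N_2},
\]
where the right-hand side is evaluated at $\tau=\tau(\pp)$ and
$\B(\pp,\tau)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:grad}.
\end{IEEEproof}

Thus $\omega_i=0$ expresses stationarity in $p_i$. The next lemma shows
that this local condition has a global consequence.

\begin{lemma}\label{lem:global}
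If $\omega_2(\pp,\tau)=0$, then $0<\tau<1$, and $\mv{\gamma}(\pp,\tau)$ is
not achievable with relay power $P_R$ and source powers $(p_1,p_2')$ for
any $p_2'\ne p_2$. The same holds with the indices exchanged.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:global}.
\end{IEEEproof}

\begin{theorem}\label{thm:joint}
Let $0<p_i\le P_i$ and $\tau\in[0,1]$. The pair $\mv{\gamma}(\pp,\tau)$ is
Pareto optimal in $\mathcal{C}(P_1,P_2,P_R)$ if and only if
\begin{equation}\label{eq:KKT}
\omega_i(\pp,\tau)\ge0\quad\text{and}\quad
(P_i-p_i)\,\omega_i(\pp,\tau)=0,\qquad i=1,2 .
\end{equation}
Every Pareto-optimal point of $\mathcal{C}(P_1,P_2,P_R)$ with two positive
rates arises from exactly one such $(\pp,\tau)$. The only design that
achieves it has source powers $\pp$ and, up to a scalar of modulus one,
relay matrix $\mv{U}^*\B(\pp,\tau)\mv{U}^H$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:joint}.
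\end{IEEEproof}

\subsection{Computation of Boundary Points}

By \eqref{eq:sum} and \eqref{eq:KKT}, at least one source uses full power.
The boundary points at which both do so need no iteration. They are the
pairs \eqref{eq:B} with $\pp=(P_1,P_2)$ and $\omega_1,\omega_2\ge0$. The
following algorithm finds the boundary point for any prescribed SNR
profile. Its convergence is proved in Appendix~\ref{app:alg}.

\begin{algorithm}\label{alg}
Given $\mv{g}$, write $\omega_i(\pp)=\omega_i(\pp,\tau(\pp))$, where
$\tau(\pp)$ is found by bisection on $\gamma_1/g_1-\gamma_2/g_2$.
\begin{enumerate}
\item Set $\pp=(P_1,P_2)$. If $\omega_1(\pp)\ge0$ and $\omega_2(\pp)\ge0$,
go to Step 3.
\item Otherwise exactly one index $i$ has $\omega_i(\pp)<0$. Keep $p_k=P_k$
and bisect on $p_i\in(0,P_i)$. Retain the upper half of the interval if
$\omega_i>0$ at its midpoint, and the lower half otherwise.
\item Return $\pp$ and $\mv{U}^*\B(\pp,\tau(\pp))\mv{U}^H$.
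\end{enumerate}
\end{algorithm}

\section{Performance Analysis}\label{sec:perf}

The first two terms of \eqref{eq:Z} form the maximal-ratio reception and
transmission (MRR-MRT) matrix of \cite{ZLCC}. The other two reduce the echo
sent back to each source. This shows where two common design rules lose
optimality.

\begin{corollary}
For $0<\rho<1$ and positive source powers, MRR-MRT is never Pareto optimal
in $\mathcal{R}(p_1,p_2,P_R)$. Also, for all $\tau$ sufficiently close to
$0$ or $1$, the full-power pair $\mv{\gamma}((P_1,P_2),\tau)$ is not Pareto
optimal in $\mathcal{C}(P_1,P_2,P_R)$.
\end{corollary}
\begin{IEEEproof}
The four rank-one matrices in \eqref{eq:Z} are linearly independent. By
Appendix~\ref{app:closed}, $\B(\tau)=\Z(x_1,x_2)$ with $x_1,x_2\ge0$ not
both zero. Hence $e_1+e_2>0$, and uniqueness gives the first claim. If
$\mu_k=0$, then $\omega_i=-q_iT_i\le-q_ia_k^2<0$. The second claim follows
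from continuity and Theorem~\ref{thm:joint}.
\end{IEEEproof}

\begin{corollary}\label{cor:sym}
Let $\theta_1=\theta_2=\theta$ and $P_1=P_2=P$. Put $q=\theta P$,
$\mu=\theta P_R/2$, and $\Delta=1+q+\mu$. The largest SNR achievable at
both sources simultaneously, over all source powers and relay matrices, is
\begin{equation}\label{eq:sym}
\gamma_{\rm sym}=q\mu\,
\frac{\Delta-\rho(\Delta-2)}{\Delta^2-\rho(\Delta-1)^2}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Take $\pp=(P,P)$ and $\tau=1/2$. By symmetry, $\B$ is a multiple of
$\Z(1,1)$ and $\omega_1=\omega_2$. Thus \eqref{eq:sum} implies
\eqref{eq:KKT}. For $\Z(1,1)$, equations \eqref{eq:c} and \eqref{eq:a}
below give $c_i=\Delta-\rho(\Delta-1)^2/\Delta$ and
$a_i=1-\rho(\Delta-2)/\Delta$. By \eqref{eq:balance},
$\gamma_i=q\mu a_i/c_i$.
\end{IEEEproof}

For this channel with $p_1=p_2=P_R=P$, the sum-rate was bounded above in
\cite{ZLCC} by $\log_2(1+q^2/(3q+1))$. Since $\gamma_{\rm sym}/q\to1/3$ as
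$q\to\infty$, the gap to this bound vanishes for every $\rho$. The high-SNR
gaps of the suboptimal schemes in \cite[Corollary 5.1]{ZLCC}, which are
measured from that bound, are therefore also gaps from the true optimum.

\section{Numerical Results}\label{sec:num}

The following values are exact and can be checked by hand.

\subsection{A Symmetric Channel}

Take $\theta_1=\theta_2=1$, $P_1=P_2=P_R=10$, and $\rho=1/2$, a setting
simulated in \cite{ZLCC}. Equation \eqref{eq:sym} gives
$\gamma_{\rm sym}=900/287\approx3.136$. The formulas of \cite{ZLCC} give
$75/26\approx2.885$ for MRR-MRT and $100/31\approx3.226$ for the upper
bound.

\subsection{A Channel with Source Back-Off}

Take $\rho=1/2$, $(\theta_1,\theta_2)=(4/9,1/2)$, $P_R=11$, $\pp=(9/2,9)$,
and $\tau=3/11$. Then $(q_1,q_2)=(2,9/2)$, $(\mu_1,\mu_2)=(4/3,4)$, and
\[
\B(\pp,\tau)=\frac{\Z(4,7)}{\sqrt{10}}
=\frac1{\sqrt{80}}\begin{bmatrix}9&3\\9&-5\end{bmatrix}.
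\]
To check this, note that $\Z(4,7)$ has $(a_1,a_2)=(3,9/2)$,
$(c_1,c_2)=(15,36)$, $(D_1,D_2)=(135/4,81/2)$, and $p_R=110$, so it
satisfies \eqref{eq:balance}. We obtain $\mv{\gamma}=(6/5,1)$,
$\omega_1=243/20$, and $\omega_2=0$. By Theorem~\ref{thm:joint}, this pair
is Pareto optimal in $\mathcal{C}(9/2,P_2,11)$ for every $P_2\ge9$. However
large $P_2$ is, achieving the pair requires $p_2=9$.

\section{Conclusion and Future Work}\label{sec:concl}

For the ANC-based TWRC with a multi-antenna relay, we obtained all
Pareto-optimal relay matrices in closed form. We also showed that
first-order conditions on the source powers characterize the Pareto
boundary of the capacity region, and that the optimal design is unique.
When a source backs off, its power is determined by a scalar equation, for
which we have no closed-form solution. The sign estimate in
Appendix~\ref{app:global} uses channel reciprocity. Whether
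Theorem~\ref{thm:joint} extends to non-reciprocal channels or to
multi-antenna sources is left open.

\appendices

\section{Proof of Theorem \ref{thm:closed}}\label{app:closed}

\emph{Step 1: The linear equation.} Since $\mu_1\nu_1+\mu_2\nu_2=P_R$,
\begin{equation}\label{eq:L}
L(\B):=\mu_1D_1+\mu_2D_2=p_R(\B)+\mu_1N_1+\mu_2N_2
=\langle\mathcal{L}\B,\B\rangle,
\end{equation}
where $\mathcal{L}$ is the self-adjoint positive definite operator
\[
\mathcal{L}\B=\B\big(\mv{I}+q_1\uu_1\uu_1^T+q_2\uu_2\uu_2^T\big)
+\big(\mu_1\uu_1\uu_1^T+\mu_2\uu_2\uu_2^T\big)\B .
\]
Apply $\mathcal{L}$ to \eqref{eq:Z} and use $\uu_1^T\uu_2=\sqrt\rho$. The
coefficient of $\uu_i\uu_i^T$ is
$\sqrt\rho\,(q_ix_i+\mu_ix_k-\Delta_ie_i)=0$. Hence
$\mathcal{L}\Z(x_1,x_2)=c_1\uu_1\uu_2^T+c_2\uu_2\uu_1^T$, where
\begin{equation}\label{eq:c}
c_i=x_i+q_k(x_i-\rho e_i)+\mu_i(x_i-\rho e_k)=\alpha_ix_i-\beta_ix_k .
\end{equation}
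From \eqref{eq:alpha} and $\rho<1$,
\[
\alpha_i\ge1+\frac{q_k(1+\mu_i)}{\Delta_i}+\frac{\mu_i(1+q_k)}{\Delta_k}
>\beta_i\ge0 ,
\]
so $\delta:=\alpha_1\alpha_2-\beta_1\beta_2>0$. By \eqref{eq:c},
\begin{equation}\label{eq:Zi}
\mathcal{L}\Z_i=\delta\,\uu_i\uu_k^T,\qquad
\langle\mathcal{L}\Z_i,\B\rangle=\delta\,a_i(\B)\quad\text{for all }\B .
\end{equation}
In particular, $\Z_1$ and $\Z_2$ are linearly independent. The real
$2\times2$ matrix $\mv{K}$ with entries
$K_{ij}=a_i(\Z_j)/\delta=\langle\mathcal{L}\Z_i,\Z_j\rangle/\delta^2$ is
therefore symmetric and positive definite.

\emph{Step 2: $K_{12}>0$.} For the matrix $\Z(x_1,x_2)$, put
\[
d_i=x_k-e_i,\qquad f_i=x_i-e_i,\qquad \kappa=(1+\mu_1)d_1-\mu_2d_2 .
\]
The definition of $e_i$ says that $e_i=q_if_i+\mu_id_i$. Direct
multiplication gives
\begin{equation}\label{eq:a}
a_i=x_i+\rho x_k-\rho(e_1+e_2)=(1-\rho)x_i+\rho(d_1+d_2).
\end{equation}
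Thus $x_1-\rho e_1=a_1-\rho f_2$, $x_1-\rho e_2=a_1-\rho d_1$, and
$a_1-x_1=\rho(d_1-e_2)$. Substituting in \eqref{eq:c},
\begin{equation}\label{eq:kappa}
(1+q_2+\mu_1)a_1-c_1=\rho\,(d_1-e_2+q_2f_2+\mu_1d_1)=\rho\kappa .
\end{equation}
For $\Z_2$ we have $c_1=0$ and $x_2>x_1\ge0$, so $d_1>0$. If $d_2\ge0$,
then $a_1>0$ by \eqref{eq:a}. If $d_2<0$, then $\kappa>0$, and $a_1>0$ by
\eqref{eq:kappa}. Hence all entries of $\mv{K}$ are positive.

\emph{Step 3: The quadratic equation.} For $0<\tau<1$ we have $m_1,m_2>0$,
and so $w_1,w_2>0$. For $\tau=1$ we have $m_2=0$ and
$m_0=\delta^2K_{12}>0$, and so $w_1>0=w_2$. Similarly, $w_2>0=w_1$ for
$\tau=0$. Thus $\B(\tau)$ is well defined and continuous on $[0,1]$, and
$a_1,a_2>0$ at $\B(\tau)$ by Step~2. Also $\B(\tau)=\Z(x_1,x_2)$, where
$x_i$ is a positive multiple of $w_i\alpha_k+w_k\beta_i$. Therefore $x_i>0$
if $\mu_i>0$, and $x_i=0$ if $\mu_i=0$.

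We claim that $\B(\tau)$ satisfies
\begin{equation}\label{eq:balance}
\mu_iD_i=c_ia_i,\qquad i=1,2 .
\end{equation}
By homogeneity, it suffices to consider $\Z=w_1\Z_1+w_2\Z_2$. It has
$c_i=\delta w_i$, so $c_ia_i=w_i\langle\mathcal{L}\Z_i,\Z\rangle$.
Expanding with \eqref{eq:L} gives
\[
\mu_1D_1(\Z)-c_1a_1=m_1w_2^2+m_0w_1w_2-m_2w_1^2 .
\]
This quadratic form vanishes at $(2m_1,\sigma-m_0)$ and at
$(\sigma+m_0,2m_2)$. These two vectors are linearly dependent, so it also
vanishes at their sum \eqref{eq:w}. This proves \eqref{eq:balance} for
$i=1$. The case $i=2$ follows from
$\mu_1D_1+\mu_2D_2=L(\Z)=c_1a_1+c_2a_2$.

\emph{Step 4: Optimality.} For a positive pair $\mv{g}$, define
\[
W_{\tau,\mv{g}}(\B)=\sum_{i=1}^2\mu_i
\Big(D_i(\B)-\frac{q_k|a_i(\B)|^2}{g_i}\Big).
\]

\begin{lemma}\label{lem:psd}
For all complex $\B$ we have $W_{\tau,\mv{\gamma}(\tau)}(\B)\ge0$, with
equality exactly when $\B$ is a complex multiple of $\B(\tau)$.
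\end{lemma}
\begin{IEEEproof}
Let $\mv{a}=[a_1(\B),a_2(\B)]^T$ and $\mv{J}=\mv{K}^{-1}$. Write $\B$ as a
linear combination of $\Z_1,\Z_2$ plus a matrix $\B_0$ with
$a_1(\B_0)=a_2(\B_0)=0$. By \eqref{eq:Zi}, the two parts are orthogonal for
$L$, and
\begin{equation}\label{eq:split}
L(\B)=\mv{a}^H\mv{J}\mv{a}+L(\B_0).
\end{equation}
Mark values at $\B(\tau)$ by a star. Then
$\mv{J}\mv{a}^\star=\mv{c}^\star$, and \eqref{eq:balance} gives
$\mu_iq_k/\gamma_i(\tau)=c_i^\star/a_i^\star$. The symmetric matrix
$\mv{J}-\mathtt{diag}(c_1^\star/a_1^\star,c_2^\star/a_2^\star)$ annihilates
the positive vector $\mv{a}^\star$, and its off-diagonal entry is
$J_{12}=-K_{12}/\det\mv{K}<0$. These two facts determine it, and yield
\[
W_{\tau,\mv{\gamma}(\tau)}(\B)=L(\B_0)+|J_{12}|\,a_1^\star a_2^\star
\Big|\frac{a_1}{a_1^\star}-\frac{a_2}{a_2^\star}\Big|^2 .
\]
This is nonnegative. It vanishes exactly when $\B_0=\mv{0}$ and $\mv{a}$ is
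a multiple of $\mv{a}^\star$.
\end{IEEEproof}

If $\Gamma_i(\B)\ge\gamma_i(\tau)$ for both $i$, then
$W_{\tau,\mv{\gamma}(\tau)}(\B)\le0$, so $\B$ is a multiple of $\B(\tau)$.
With the reduction in Section~\ref{sec:model}, this proves that
$\mv{\gamma}(\tau)$ is Pareto optimal and that its relay matrix is unique
up to phase. At the endpoints, Lemma~\ref{lem:psd} states that
$\gamma_1(1)=\max\Gamma_1$ and $\gamma_2(0)=\max\Gamma_2$.

\emph{Step 5: Bijectivity.}

\begin{lemma}\label{lem:unique}
Let $\mv{g}$ be a positive pair, and let a real $\B\ne\mv{0}$ satisfy
$\Gamma_i(\B)\ge g_i$ for both $i$. Then $W_{\tau,\mv{g}}$ is positive
semidefinite for at most one $\tau\in[0,1]$.
\end{lemma}
\begin{IEEEproof}
We have $W_{\tau,\mv{g}}(\B)\le0$ for all $\tau$. If the form is positive
semidefinite, its gradient therefore vanishes at $\B$. The form is affine
in $\tau$. So if this happens for two values of $\tau$, the gradient at
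$\B$ also vanishes for $\tau=1$ and for $\tau=0$.

For $\tau=1$, this says that $\mathcal{L}\B$ is a multiple of
$\uu_1\uu_2^T$, so $\B$ is a multiple of $\Z_1$. At $\tau=1$ the matrix
$\Z_1$ has $x_2=e_2=0$, so the columns of $\B$ are multiples of $\uu_1$.
Likewise, $\tau=0$ shows that they are multiples of $\uu_2$. Hence
$\B=\mv{0}$, a contradiction.
\end{IEEEproof}

The two lemmas show that $\tau\mapsto\mv{\gamma}(\tau)$ is injective.
Distinct Pareto-optimal points differ in both coordinates, in opposite
directions. Thus $\gamma_1$ is continuous and injective with its maximum at
$\tau=1$. It is therefore strictly increasing, and $\gamma_2$ is strictly
decreasing.

Finally, let $\mv{g}$ be achievable, so that $g_1\le\gamma_1(1)$ and
$g_2\le\gamma_2(0)$. If $g_1\le\gamma_1(0)$, then $\mv{g}\le\mv{\gamma}(0)$
componentwise. Otherwise $g_1=\gamma_1(\tau)$ for some $\tau$, and
$g_2\le\gamma_2(\tau)$ because $\mv{\gamma}(\tau)$ is Pareto optimal. This
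proves surjectivity and the formula for $\mathcal{R}$.

\section{Proof of Lemma \ref{lem:grad}}\label{app:grad}

Define
\begin{equation}\label{eq:Lambda}
\Lambda(\pp,\tau)=\max_{\B\ne\mv{0}}
\frac{\sum_i\mu_iq_k|a_i(\B)|^2/g_i}{L(\B)} .
\end{equation}
The quotient is the average of $\Gamma_1/g_1$ and $\Gamma_2/g_2$ with
weights $\mu_1D_1$ and $\mu_2D_2$. Hence $\Lambda(\pp,\tau)\ge V(\pp)$,
with equality exactly when $W_{\tau,V(\pp)\mv{g}}$ is positive
semidefinite. This holds at $\tau(\pp)$ by \eqref{eq:active} and
Lemma~\ref{lem:psd}, and at no other $\tau$ by Lemma~\ref{lem:unique}. Thus
$V(\pp)=\min_\tau\Lambda(\pp,\tau)$, with the unique minimizer $\tau(\pp)$.

By \eqref{eq:split}, $\Lambda$ is the larger eigenvalue of
$\mv{K}\,\mathtt{diag}(s_1,s_2)$, where $s_i=\mu_iq_k/g_i$. The
discriminant $(K_{11}s_1-K_{22}s_2)^2+4K_{12}^2s_1s_2$ is positive, because
$\mv{K}$ has positive entries and $s_1,s_2\ge0$ are not both zero. So
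$\Lambda$ and $\nabla_{\pp}\Lambda$ are continuous on
$(0,\infty)^2\times[0,1]$.

We use Danskin's theorem \cite{Danskin} in the following form: if $\Lambda$
and $\nabla_{\pp}\Lambda$ are jointly continuous, $\tau$ ranges over a
compact set, and the minimizer $\tau(\pp)$ is unique for each $\pp$, then
$\min_\tau\Lambda$ is differentiable with gradient
$\nabla_{\pp}\Lambda(\pp,\tau(\pp))$.

To compute this gradient at a given $\pp$, freeze $\tau=\tau(\pp)$ and
$\B=\B(\pp,\tau)$. As a function of the powers, the quotient in
\eqref{eq:Lambda} is a smooth lower bound on $\Lambda$ that touches it at
$\pp$, so the two gradients agree there. Applying
$p_i\,\partial/\partial p_i$ to the numerator gives
$\mu_kq_i|a_k|^2/g_k$, which equals $V\mu_k(N_k+\nu_k)$ by
\eqref{eq:active}. Applying it to $L$ gives $q_iT_i$ by \eqref{eq:L}. The
quotient rule now gives $V\omega_i/L(\B)$, and
$L(\B)=P_R+\mu_1N_1+\mu_2N_2$.

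\section{Proof of Lemma \ref{lem:global}}\label{app:global}

We use the notation of Appendix~\ref{app:closed} for
$\B(\pp,\tau)=\Z(x_1,x_2)$. The following sign estimate will supply the
convexity.

\begin{lemma}\label{lem:sign}
If $\tau>0$ and $\kappa\le0$, then $\omega_2>0$.
\end{lemma}
\begin{IEEEproof}
Here $x_1>0$, $x_2\ge0$, $a_1,a_2>0$, and $0\le e_i<\max(x_1,x_2)$. From
$\B\uu_2=(x_1-\rho e_1)\uu_1+\sqrt\rho f_2\uu_2$ we get
$T_2=a_1^2+\rho(1-\rho)f_2^2$. By \eqref{eq:balance},
$\omega_2=c_1a_1-q_2T_2$. Using \eqref{eq:c} and \eqref{eq:kappa} in turn,
\begin{align}
\omega_2&=a_1\big[x_1+\mu_1(x_1-\rho e_2)\big]
-\rho q_2f_2\big[a_1+(1-\rho)f_2\big]\label{eq:om1}\\
&=(1+\mu_1)a_1^2-\rho\kappa a_1-\rho(1-\rho)q_2f_2^2 .\label{eq:om2}
\end{align}

We first show that
\begin{equation}\label{eq:aux}
d_2>0,\qquad\text{and}\qquad
f_2\le(1+\mu_1)(d_1+d_2)\ \text{ if } f_2>0 .
\end{equation}
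If $x_1>x_2$, then $d_2>0$ and $f_1>0$. So $f_2<f_1+f_2=d_1+d_2$, and
\eqref{eq:aux} holds. If $x_1\le x_2$, then
$d_1=[x_2+q_1(x_2-x_1)]/\Delta_1>0$, so $\kappa\le0$ forces $d_2>0$. In
this case also
\[
(1+\mu_1)d_1\ge\frac{(1+\mu_1)(1+q_1)}{\Delta_1}(x_2-x_1)
\ge x_2-x_1=f_2-d_2 ,
\]
and \eqref{eq:aux} holds again.

Suppose that $f_2\le0$. We have $x_1-\rho e_2\ge d_2>0$, and \eqref{eq:a}
gives $a_1+(1-\rho)f_2=a_2+(1-\rho)d_2>0$. Hence $\omega_2>0$ by
\eqref{eq:om1}.

Suppose that $f_2>0$. Since $d_2>0$, we have
$q_2f_2=e_2-\mu_2d_2\le e_2<x_1$. By \eqref{eq:aux}, and by the
arithmetic--geometric mean inequality applied to \eqref{eq:a},
\[
\rho(1-\rho)q_2f_2^2\le(1+\mu_1)\,\rho(1-\rho)\,x_1(d_1+d_2)
\le\tfrac14(1+\mu_1)a_1^2 .
\]
Hence $\omega_2>0$ by \eqref{eq:om2}.
\end{IEEEproof}

Now assume $\omega_2(\pp,\tau)=0$. At $\tau=0$ we would have
$\omega_2=-q_2T_2<0$. So $\tau>0$, and Lemma~\ref{lem:sign} gives
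$\kappa>0$. At $\tau=1$ we would have $\mu_2=x_2=0$ and
$\kappa=-(1+\mu_1)e_1\le0$. Thus $0<\tau<1$.

From now on $q_i$, $\mu_i$, $\kappa$, and $\gamma_i=\gamma_i(\pp,\tau)$ are
constants. A star marks values at $\B^\star=\B(\pp,\tau)$, and $\B$ is a
variable real matrix. The definition of $\gamma_1$ and the equation
$\omega_2=0$ give
\begin{equation}\label{eq:tight}
\gamma_1(N_1^\star+\nu_1)=q_2(a_1^\star)^2,\qquad
\gamma_1T_2^\star=\mu_1(a_1^\star)^2 .
\end{equation}

\emph{Step 1: Eliminating the power of S2.} Let
\[
\Phi(\B)=\|\B\|^2+q_1T_1+\frac{\gamma_1(N_1+\nu_1)T_2}{a_1^2}
\quad(a_1>0),\qquad
\chi(\B)=N_2+\nu_2-\frac{q_1a_2^2}{\gamma_2}.
\]
Here $\Phi(\B)$ is the relay power when S2 uses the least power that gives
the SNR $\gamma_1$ at S1. The condition $\chi\le0$ says that the SNR at S2
is at least $\gamma_2$. The set
\[
\mathcal{F}=\{\B:\ a_2>0,\ \chi\le0\}
=\big\{\B:\ \sqrt{N_2+\nu_2}\le\sqrt{q_1/\gamma_2}\;a_2\big\}
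\]
is convex. It contains $\B^\star$, where $\chi=0$ and $\Phi=P_R$. Expansion
with \eqref{eq:L} and $\mu_1\nu_1+\mu_2\nu_2=P_R$ verifies the identity
\[
\Phi+\mu_2\chi=P_R+W_{\tau,\mv{\gamma}}
+\frac{\big[\gamma_1(N_1+\nu_1)-q_2a_1^2\big]
\big[\gamma_1T_2-\mu_1a_1^2\big]}{\gamma_1a_1^2}.
\]
The gradient of $W_{\tau,\mv{\gamma}}$ vanishes at $\B^\star$ by
Lemma~\ref{lem:psd}, and both brackets vanish there by \eqref{eq:tight}.
Hence $\nabla\Phi(\B^\star)=-\mu_2\nabla\chi(\B^\star)$. For
$\B\in\mathcal{F}$, we have $\chi\le0=\chi(\B^\star)$ on the segment from
$\B^\star$ to $\B$. Therefore
\begin{equation}\label{eq:first}
\langle\nabla\Phi(\B^\star),\B-\B^\star\rangle\ge0,\qquad
\B\in\mathcal{F}.
\end{equation}

\emph{Step 2: A strictly convex lower bound.} Let $\mv{v}_i$ be a real unit
vector orthogonal to $\uu_i$. The numbers
\[
a_1=\uu_1^T\B\uu_2,\qquad \zeta=\uu_1^T\B\mv{v}_2,\qquad
\xi=\mv{v}_1^T\B\uu_2,\qquad z=\mv{v}_1^T\B\mv{v}_2
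\]
are orthonormal coordinates of $\B$. Put $\eta=\sqrt{\zeta^2+\nu_1}$. Then
$N_1+\nu_1=a_1^2+\eta^2$ and $T_2=a_1^2+\xi^2$, so
\[
\Phi=z^2+q_1T_1-\nu_1+(1+\gamma_1)(a_1^2+\xi^2+\eta^2)
+\gamma_1\frac{\xi^2\eta^2}{a_1^2}.
\]
Let $t=|\xi^\star|\eta^\star/(a_1^\star)^2$, and define for all real $\B$
\begin{align*}
\Psi={}&z^2+q_1T_1-\nu_1+(1+\gamma_1-\gamma_1t^2)\,a_1^2\\
&+(1+\gamma_1-\gamma_1t)(\xi^2+\eta^2)+\gamma_1t\,(|\xi|+\eta)^2 .
\end{align*}
For $a_1>0$,
\[
\Phi-\Psi=\gamma_1\Big(\frac{|\xi|\eta}{a_1}-ta_1\Big)^2\ge0 .
\]
The expression in parentheses is locally Lipschitz and vanishes at
$\B^\star$. Hence $\Psi$ is differentiable at $\B^\star$, with the same
value and gradient as $\Phi$.

By \eqref{eq:tight}, $t^2=(\mu_1/\gamma_1-1)(q_2/\gamma_1-1)$. By
\eqref{eq:balance}, $q_2\mu_1/\gamma_1=c_1^\star/a_1^\star$. Thus
\eqref{eq:kappa} gives
\[
1+\gamma_1-\gamma_1t^2=1+q_2+\mu_1-\frac{q_2\mu_1}{\gamma_1}
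=\frac{\rho\kappa}{a_1^\star}>0 .
\]
Since $t\le\max(1,t^2)$, we also have $1+\gamma_1-\gamma_1t>0$. Up to a
constant, $\Psi$ is therefore a positive definite quadratic form in
$(z,a_1,\xi,\zeta)$ plus $q_1T_1+\gamma_1t(|\xi|+\eta)^2$. Both added terms
are convex, the second because $|\xi|+\eta$ is nonnegative and convex. So
$\Psi$ is strictly convex, and \eqref{eq:first} yields
\begin{equation}\label{eq:strict}
\Phi(\B)\ge\Psi(\B)>\Psi(\B^\star)=P_R
\quad\text{for all }\B\in\mathcal{F}\setminus\{\B^\star\}
\text{ with }a_1>0 .
\end{equation}

\emph{Step 3: Conclusion.} Suppose that $(\gamma_1,\gamma_2)$ is achievable
with source powers $(p_1,p_2')$, and let $q_2'=\theta_2p_2'$, which must be
positive. Apply Theorem~\ref{thm:closed} at these powers. It gives a real
$\B$ with $a_1,a_2>0$ that meets both SNRs and satisfies
\[
\|\B\|^2+q_1T_1+q_2'T_2=P_R .
\]
The SNR at S2 gives $\B\in\mathcal{F}$. The SNR at S1 gives
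$q_2'\ge\gamma_1(N_1+\nu_1)/a_1^2$, and so $\Phi(\B)\le P_R$. By
\eqref{eq:strict}, $\B=\B^\star$. Since $T_2^\star>0$, the displayed power
equation forces $q_2'=q_2$.

\section{Proof of Theorem \ref{thm:joint}}\label{app:joint}

For every SNR profile, $V$ has the following properties on $(0,\infty)^2$.
The first two also hold with the indices exchanged.
\begin{enumerate}
\item[(a)] If $\partial V/\partial p_2=0$ at $\pp$, then
$V(p_1,p_2')<V(\pp)$ for all $p_2'\ne p_2$.
\item[(b)] If $\partial V/\partial p_2\ge0$ at $\pp$, then
$V(p_1,p_2')<V(\pp)$ for all $p_2'<p_2$. If $\partial V/\partial p_2\le0$
at $\pp$, the same holds for all $p_2'>p_2$.
\item[(c)] $V(s\pp)$ is strictly increasing in $s>0$.
\end{enumerate}
For (a), Lemma~\ref{lem:grad} gives $\omega_2=0$. By
Lemma~\ref{lem:global}, $0<\tau(\pp)<1$, so
$\mv{\gamma}(\pp,\tau(\pp))=V(\pp)\mv{g}$ by \eqref{eq:active}. By the same
lemma, this pair is not achievable at $(p_1,p_2')$. For (b), we may assume
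by (a) that the derivative is nonzero. If $V(p_1,p_2')\ge V(\pp)$, then the
minimum of $V(p_1,\cdot)$ between $p_2$ and $p_2'$ is below $V(\pp)$ and is
attained in the interior. That point is stationary, which contradicts (a).
Property (c) follows from Lemma~\ref{lem:grad} and \eqref{eq:sum}.

Given $(\pp,\tau)$, choose $\mv{g}=\mv{\gamma}(\pp,\tau)$. Then $V(\pp)=1$
and $\tau(\pp)=\tau$. Let $\mathcal{P}=(0,P_1]\times(0,P_2]$ and
$\mv{P}=(P_1,P_2)$.

\emph{Necessity.} If $\mv{g}$ is Pareto optimal in $\mathcal{C}$, then
$V\le1$ on $\mathcal{P}$, so $\pp$ maximizes $V$ there. Hence
$\partial V/\partial p_i\ge0$ at $\pp$, with equality if $p_i<P_i$. By
Lemma~\ref{lem:grad}, this is \eqref{eq:KKT}.

\emph{Sufficiency.} Assume \eqref{eq:KKT}. We show that $\pp$ is the unique
maximizer of $V$ on $\mathcal{P}$. By (c), it is enough to compare $\pp$
with the points $\pp'$ on the two edges $p_1'=P_1$ and $p_2'=P_2$. If
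$\pp=\mv{P}$, the claim follows by applying (b) on each edge.

Otherwise, say $p_2<P_2$. Then $\omega_2=0$, so $\omega_1>0$ by
\eqref{eq:sum}, and $p_1=P_1$. By (a), $\pp$ is the unique maximizer on the
edge $p_1'=P_1$. In particular $V(\mv{P})<V(\pp)$, so (b) forces
$\partial V/\partial p_2<0$ at $\mv{P}$. By Lemma~\ref{lem:grad} and
\eqref{eq:sum}, $\partial V/\partial p_1>0$ at $\mv{P}$. Then (b) gives
$V\le V(\mv{P})<V(\pp)$ on the edge $p_2'=P_2$. This proves the claim.

A zero source power gives a zero SNR. Hence $\pp$ is the only admissible
pair of source powers at which $\mv{g}$ is achievable. At these powers,
Theorem~\ref{thm:closed} shows that $\mv{g}$ cannot be improved, and that
it determines $\tau$ and the relay matrix up to phase. Thus $\mv{g}$ is
Pareto optimal in $\mathcal{C}$, with a unique design.

Finally, a Pareto-optimal point of $\mathcal{C}$ with two positive rates
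lies in $\mathcal{R}(p_1,p_2,P_R)$ for some $\pp\in\mathcal{P}$, and is
Pareto optimal there. By Theorem~\ref{thm:closed}, it equals
$\mv{\gamma}(\pp,\tau)$ for some $\tau$. The two parts above then apply to
it.

\section{Proof of Convergence of Algorithm \ref{alg}}\label{app:alg}

If the test in Step~1 succeeds, \eqref{eq:KKT} holds. Otherwise
\eqref{eq:sum} shows that exactly one $\omega_i$ is negative, say
$\omega_2$. The positive function $V(P_1,\cdot)$ then has a negative
derivative at $P_2$. It tends to zero as $p_2\to0$, because $N_1\ge|a_1|^2$
implies $\gamma_1\le q_2$. It therefore has a maximizer
$p_2^\circ\in(0,P_2)$, at which $\omega_2=0$. By property (b) of
Appendix~\ref{app:joint} and Lemma~\ref{lem:grad}, $\omega_2>0$ for
$p_2<p_2^\circ$ and $\omega_2<0$ for $p_2>p_2^\circ$. After $n$ steps, the
bisection thus confines $p_2^\circ$ to an interval of length $2^{-n}P_2$.
At $(P_1,p_2^\circ)$, condition \eqref{eq:KKT} holds by \eqref{eq:sum}.

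The function $\tau(\pp)$ is continuous, being the unique maximizer in
\eqref{eq:V}, so the relay matrices converge as well. In both cases the
resulting design is Pareto optimal by Theorem~\ref{thm:joint}. Since
$\mu_k=0$ implies $\omega_i<0$, it has $0<\tau<1$. By \eqref{eq:active},
its SNR-pair is a multiple of $\mv{g}$.

\begin{thebibliography}{13}

\bibitem{ANC}
S.~Katti, S.~Gollakota, and D.~Katabi, ``Embracing wireless interference:
Analog network coding,'' in \emph{Proc. ACM SIGCOMM}, 2007.

\bibitem{Rankov}
B.~Rankov and A.~Wittneben, ``Spectral efficient protocols for half-duplex
fading relay channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~25, no.~2,
2007.

\bibitem{ZLCC}
R.~Zhang, Y.-C. Liang, C.~C. Chai, and S.~Cui, ``Optimal beamforming for
two-way multi-antenna relay channel with analogue network coding,''
\emph{IEEE J. Sel. Areas Commun.}, vol.~27, no.~5, pp.~699--712, 2009;
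arXiv:0808.0075.

\bibitem{ChenWong}
H.~Chen and K.-K. Wong, ``Optimal two-way beamforming with perfect CSI: An
SOCP formulation,'' in \emph{Proc. London Communications Symposium}, 2011.

\bibitem{TA1}
C.~Thron and A.~Aziz, ``Very low-complexity algorithms for beamforming in
two-way relay systems,'' arXiv:1410.5004, 2014.

\bibitem{TA2}
C.~Thron and A.~Aziz, ``Algebraic solution for beamforming in two-way relay
systems with analog network coding,'' arXiv:1509.06252, 2015.

\bibitem{POTDC}
A.~Khabbazibasmenj, F.~Roemer, S.~A. Vorobyov, and M.~Haardt, ``Sum-rate
maximization in two-way AF MIMO relaying: Polynomial time solutions to a
class of DC programming problems,'' arXiv:1202.2412, 2012.

\bibitem{Zeng}
M.~Zeng, R.~Zhang, and S.~Cui, ``On design of distributed beamforming for
two-way relay networks,'' arXiv:1005.1711, 2010.

\bibitem{Zheng}
G.~Zheng, ``Joint beamforming optimization and power control for
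full-duplex MIMO two-way relay channel,'' arXiv:1411.6021, 2014.

\bibitem{Sheng}
Z.~Sheng, H.~D. Tuan, T.~Q. Duong, and H.~V. Poor, ``Joint power allocation
and beamforming for energy-efficient two-way multi-relay communications,''
arXiv:1701.07488, 2017.

\bibitem{SB}
M.~Schubert and H.~Boche, ``Solution of the multiuser downlink beamforming
problem with individual SINR constraints,'' \emph{IEEE Trans. Veh.
Technol.}, vol.~53, no.~1, 2004.

\bibitem{JLD}
E.~A. Jorswieck, E.~G. Larsson, and D.~Danev, ``Complete characterization
of the Pareto boundary for the MISO interference channel,'' \emph{IEEE
Trans. Signal Process.}, vol.~56, no.~10, 2008.

\bibitem{Danskin}
J.~M. Danskin, \emph{The Theory of Max-Min and Its Application to Weapons
Allocation Problems}. Springer, 1967.

\end{thebibliography}

\end{document}
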